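\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A Short Construction of Solutions near Infinity]
{A Short Construction of Solutions of the Minimal Surface and
Monge-Amp\`{e}re Equations near Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Han and Hung recently proved that every harmonic function near the origin determines,
through the Kelvin transform, a unique solution of the minimal surface equation, and of the
Monge-Amp\`{e}re equation, with the corresponding expansion at infinity.
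In this paper, we give a short and self-contained proof of their two theorems.
We regard $1/|x|$ as an additional independent variable and apply the contraction mapping
theorem once, in a Banach algebra of power series.
The same argument covers both equations in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-Intro}

Solutions of many geometric equations in exterior domains agree, to the leading order at infinity,
with a polynomial plus a harmonic function. One may ask whether this harmonic function can be
prescribed at will. Han and Hung \cite{HanHung} showed that it can, for the minimal surface
equation and for the Monge-Amp\`{e}re equation. Our purpose is to give an elementary proof
of their results.

The first equation we consider is
\begin{equation}\label{eq-MSE}
\Delta u-\frac{u_iu_j}{1+|\nabla u|^2}u_{ij}=0.
\end{equation}
For solutions in exterior domains of $\R^n$ with $\nabla u\to0$ at infinity,
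the first terms of the asymptotic expansion were found by Bers \cite{Bers} for $n=2$
and by Schoen \cite{Schoen} for $n\ge3$. Han and Wang \cite{HanWang} showed that,
once a multiple of $\log|x|$ or a constant is subtracted, the Kelvin transform of $u$
is smooth across the origin. The next theorem goes in the opposite direction.

\begin{theorem}[{\cite[Theorem 1.1]{HanHung}}]\label{thrm-MSE}
Suppose that $n\ge2$, $a\in\R$, and $h$ is harmonic in $B_1\subseteq\R^n$.
Write $y=x/|x|^2$. For some $R\in(0,1)$, there is exactly one analytic function $w$ in $B_R$
for which the following function solves \eqref{eq-MSE} in $\R^n\setminus\overline B_{1/R}$:

$\mathrm{(i)}$ if $n=2$,
$$u(x)=a\log|x|+h(y)+|x|^{-2}w(y);$$

$\mathrm{(ii)}$ if $n\ge3$,
$$u(x)=a+|x|^{2-n}h(y)+|x|^{-n}w(y).$$
\end{theorem}

The second equation is
\begin{equation}\label{eq-MA}
\det(\nabla^2u)=1.
\end{equation}
By the work of Ferrer, Mart\'{i}nez, and Mil\'{a}n \cite{FMM} for $n=2$ and of
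Caffarelli and Li \cite{CaLi} in general, a locally convex solution in an exterior domain
is asymptotic to a quadratic polynomial, up to a logarithm if $n=2$.
The remainder was studied in \cite{HanWang}. After an affine change of variables, its Kelvin
transform is smooth if $n$ is even, and is a smooth function plus $|y|^n$ times another one
if $n$ is odd. The existence theorem reflects this distinction.

\begin{theorem}[{\cite[Theorem 1.2]{HanHung}}]\label{thrm-MA}
Suppose that $n\ge2$, $b\in\R^n$, $c,d\in\R$, $A$ is a positive definite $n\times n$ matrix
of determinant $1$, and $h$ is harmonic in $B_1$. Write $z=\sqrt Ax$ and $y=z/|z|^2$.
For some $r\in(0,1)$, there is exactly one analytic function $w$ in $B_r$,
or in case $\mathrm{(iii)}$ exactly one pair of analytic functions $\widetilde w,\widehat w$
in $B_r$, for which the following function solves \eqref{eq-MA} outside some ball:

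$\mathrm{(i)}$ if $n=2$,
$$u(x)=\frac12x^TAx+\langle b,x\rangle+d\log|z|+h(y)+|z|^{-2}w(y);$$

$\mathrm{(ii)}$ if $n\ge4$ is even,
$$u(x)=\frac12x^TAx+\langle b,x\rangle+c+|z|^{2-n}h(y)+|z|^{-n}w(y);$$

$\mathrm{(iii)}$ if $n\ge3$ is odd,
$$u(x)=\frac12x^TAx+\langle b,x\rangle+c+|z|^{2-n}h(y)
+|z|^{-n}\widetilde w(y)+|z|^{2-2n}\widehat w(y).$$
\end{theorem}

The difficulty in both theorems is the convergence of the formal solution.
In \cite{HanHung}, the Laplacian is inverted on homogeneous polynomials by spherical harmonics,
each Taylor polynomial is split according to powers of $|y|^2$, the pieces are estimated in
Sobolev norms on the sphere, and these norms are majorized by the solution of an auxiliary
equation, obtained from the Cauchy-Kovalevskaya theorem.
For \eqref{eq-MA} in odd dimensions, the argument is repeated for a system.

Our proof runs as follows. We look for the remainder in the form $s^{n-2}V(y,s)$,
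where $y=x/|x|^2$ and $s=1/|x|$, and then \emph{forget the relation $s=|y|$}.
In the $n+1$ variables $(y,s)$, the Laplacian in $x$ is represented, up to a power of $s$, by
$$s\partial_s\big(2\langle y,\nabla_y\rangle+s\partial_s+n-2\big)+s^2\Delta_y.$$
The first term is diagonal on monomials and is inverted by a division.
Everything else, \emph{including} $s^2\Delta_y$, is treated as a perturbation.
If the monomial $y^\alpha s^p$ is given the weight $\binom{|\alpha|+p}{p}^{-1}$, then power series
form a Banach algebra in which this inverse gains two full derivatives.
A single contraction produces $V$. The functions $\widetilde w$ and $\widehat w$
come from the even and the odd part of $V$ in $s$.
No spherical harmonics, Sobolev spaces, majorant equations, or systems are needed,
and no result of \cite{HanHung} or \cite{HanWang} is used.

Several ingredients have earlier sources. Two observations behind the convergence
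are due to Han and Hung: the nonlinear terms respect powers of $|y|^2$,
and the inverse of the Laplacian improves on multiples of high powers of $|y|^2$.
Lemmas \ref{lemma-Kelvin}, \ref{lemma-MSE}, and \ref{lemma-MA} below are versions, with the extra
variable $s$, of computations in \cite{HanHung, HanWang}.
Expansions in powers of the squared distance, with coefficients determined by radial transport
equations, go back to Hadamard \cite{Hadamard}, and turning a singular function into a new
variable is a standard device in Fuchsian reduction \cite{Kichenassamy}.
Solving analytic Cauchy and Goursat problems by a contraction in a Banach algebra of power series
with factorial weights is also classical; see Wagschal \cite{Wagschal}.
Linear problems with data on the complex cone $y_1^2+\cdots+y_n^2=0$, for lower order
perturbations of the Laplacian, are treated in \cite{EbenfeltRender} and the references there.
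We also note that the converse of the two theorems, that all exterior solutions described above
have the stated forms, is a separate regularity statement.
It is established in \cite{HanHung} on the basis of \cite{HanWang}, and we do not revisit it.

Section \ref{sec-series} contains the Banach algebra and the one estimate we need.
In Section \ref{sec-nonlinear}, we prove existence and uniqueness for equations
satisfying a divisibility condition. We check this condition for \eqref{eq-MSE}
in Section \ref{sec-MSE} and for \eqref{eq-MA} in Section \ref{sec-MA}.

\section{Estimates of Power Series}\label{sec-series}

In this section, $y\in\R^n$ and $s\in\R$ are independent variables, with $n\ge2$.
We write $D_i=\partial/\partial y_i$, and use $D$, $D^2$, and $\Delta_y$ for the gradient,
the Hessian, and the Laplacian in $y$. Set
$$E=2\langle y,D\rangle+s\partial_s+n-2.$$
For a function or a formal power series $V=V(y,s)$, let $JV$ be the finite list of all
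$$XV\quad\text{and}\quad XX'V,\qquad\text{with }X,X'\in\{D_1,\cdots,D_n,E\}.$$

Given $\rho,\epsilon\in(0,1]$, let $\mathscr A$ be the Banach space of real formal power series
$f=\sum f_{\alpha p}y^\alpha s^p$ with
$$\|f\|=\sum_{\alpha,p}|f_{\alpha p}|\binom{|\alpha|+p}{p}^{-1}\rho^{|\alpha|}\epsilon^p<\infty.$$
The norm of a finite list of series is the largest norm of its entries.
Since $\|\cdot\|$ is a weighted $\ell^1$-norm, the linear and bilinear estimates below
need only be checked on monomials.

\begin{lemma}\label{lemma-algebra}
For any $f_1,f_2\in\mathscr A$, we have $\|f_1f_2\|\le\|f_1\|\|f_2\|$.
Every series in $\mathscr A$ converges absolutely for $|y_1|,\cdots,|y_n|\le\rho/2$
and $|s|\le\epsilon/2$.
\end{lemma}

\begin{proof}
The two assertions follow from $\binom mp\binom{m'}{p'}\le\binom{m+m'}{p+p'}$
and $\binom mp\le2^m$, respectively.
\end{proof}

Define a linear operator $T$ on power series, term by term, by
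$$T(y^\alpha s^p)=\frac{y^\alpha s^{p+2}}{(p+2)(2|\alpha|+p+n)}.$$
Since $E(y^\alpha s^p)=(2|\alpha|+p+n-2)y^\alpha s^p$, we have
\begin{equation}\label{eq-inverse}
s\partial_sE\,Tf=s^2f.
\end{equation}

\begin{lemma}\label{lemma-T}
For any $f\in\mathscr A$, we have $\|Tf\|\le\|f\|$ and
$$\|JTf\|\le(n\epsilon/\rho)^2\|f\|.$$
\end{lemma}

\begin{proof}
Let $e=y^\alpha s^p$ be a monomial of degree $m=|\alpha|+p$.
By $p+1\le m+1$ and $2|\alpha|+p+n\ge m+2$, we get
\begin{equation}\label{eq-T-monomial}
\|Te\|=\frac{\epsilon^2}{(p+2)(2|\alpha|+p+n)}\cdot\frac{(p+1)(p+2)}{(m+1)(m+2)}\,\|e\|
\le\frac{\epsilon^2}{(m+2)^2}\|e\|.
\end{equation}
Next, if $m\ge1$, then
$$\|Ee\|\le(2m+n-2)\|e\|\le nm\|e\|.$$
Also, $D_ie=0$ if $\alpha_i=0$, and otherwise
$$\|D_ie\|=\frac{\alpha_i}{|\alpha|}\cdot\frac m\rho\,\|e\|\le\frac m\rho\|e\|.$$
Thus, each of $D_1,\cdots,D_n,E$ sends any monomial of degree $m\ge1$ to a multiple of a monomial
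of degree $m$ or $m-1$, and multiplies its norm by at most $nm/\rho$.
We apply this once or twice to $Te$, which has degree $m+2$, and obtain
$\|JTe\|\le(n/\rho)^2(m+2)^2\|Te\|$. Both estimates now follow from \eqref{eq-T-monomial}.
\end{proof}

\section{Nonlinear Equations near Infinity}\label{sec-nonlinear}

In this section, we solve a class of equations of the form
\begin{equation}\label{eq-general}
\Delta\varphi=N(\nabla\varphi,\nabla^2\varphi)\quad\text{for $|x|$ large}.
\end{equation}
The symbols $\nabla$ and $\Delta$ refer to the variable $x$. Whenever a function of $x$
is expressed in terms of $y$ and $s$, it is understood that
\begin{equation}\label{eq-substitution}
y=\frac{x}{|x|^2},\qquad s=\frac1{|x|}=|y|.
\end{equation}
For a function $V=V(y,s)$, we set $W=EV$, $\lambda=(E+2)W$, and
\begin{equation}\label{eq-gH}
\begin{aligned}
g&=|y|^2DV-Wy,\\
M&=|y|^2D^2V-WI-y(DW)^T-(DW)y^T,\\
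H&=|y|^2M+\lambda yy^T.
\end{aligned}
\end{equation}

\begin{lemma}\label{lemma-Kelvin}
Let $V$ be a $C^2$-function in an open subset of $\{s>0\}$, and $\varphi(x)=s^{n-2}V(y,s)$.
Then, $\nabla\varphi=s^{n-2}g$, $\nabla^2\varphi=s^{n-2}H$, and
\begin{equation}\label{eq-Laplace}
\Delta\varphi=s^n\big(s\partial_sEV+s^2\Delta_yV\big).
\end{equation}
\end{lemma}

\begin{proof}
By $\partial y_j/\partial x_i=s^2\delta_{ij}-2y_iy_j$ and $\partial s/\partial x_i=-sy_i$, we have
$$\partial_{x_i}(s^{n-2}V)=s^{n-2}(s^2D_i-y_iE)V.$$
This gives the gradient. For the Hessian, we use the same formula with $s^2D_jV-y_jW$ in place of $V$.
Since $E(s^2D_jV)=s^2D_jW$ and $E(y_jW)=\lambda y_j$,
$$(s^2D_i-y_iE)(s^2D_jV-y_jW)
=s^4D_iD_jV-s^2(\delta_{ij}W+y_jD_iW+y_iD_jW)+\lambda y_iy_j,$$
which equals $H_{ij}$ when $s=|y|$. Last, $\Tr H=|y|^2(\Tr M+\lambda)$ and
$$\Tr M+\lambda=|y|^2\Delta_yV-nW-2\langle y,DW\rangle+(E+2)W=|y|^2\Delta_yV+s\partial_sW.$$
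This gives \eqref{eq-Laplace}.
\end{proof}

Let $\mathscr R$ be the ring of real polynomials in $y$ and in the entries of $JV$,
all regarded as indeterminates. By \eqref{eq-gH}, the entries of $g$, $M$, and $H$
belong to $\mathscr R$. For later use, we note that, in $\mathscr R$,
\begin{equation}\label{eq-divisible}
\Tr H=|y|^2(\Tr M+\lambda),\qquad
y^TMy=|y|^2\big(y^TD^2Vy-W-2\langle y,DW\rangle\big).
\end{equation}

\begin{definition}\label{def-admissible}
Let $N=\sum_{k\ge2}N_k$ be a polynomial in the entries of a vector and a matrix,
with $N_k$ homogeneous of degree $k$. We call $N$ {\it admissible} if $N_2$ depends only
on the matrix and, for each $k$, $N_k(g,H)$ is divisible by $|y|^4$ in $\mathscr R$.
\end{definition}

\begin{theorem}\label{thrm-general}
Let $N$ be admissible, $h$ be harmonic near $0\in\R^n$, and $\kappa$ be a constant,
with $\kappa=0$ if $n\ge3$.

$\mathrm{(i)}$ If $n$ is even, or if $N_k=0$ for all even $k$, then there is a unique germ
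of an analytic function $w$ at $0$ such that \eqref{eq-general} is satisfied by
$$\varphi(x)=\kappa\log|x|+|x|^{2-n}\big(h(y)+|y|^2w(y)\big).$$

$\mathrm{(ii)}$ If $n$ is odd, then there is a unique pair of germs of analytic functions
$\widetilde w,\widehat w$ at $0$ such that \eqref{eq-general} is satisfied by
$$\varphi(x)=|x|^{2-n}\big(h(y)+|y|^2\widetilde w(y)+|y|^n\widehat w(y)\big).$$
\end{theorem}

\begin{proof}
{\it Step 1. Uniqueness.}
Suppose that $\varphi_1$ and $\varphi_2$ are solutions given by different pairs of germs
$(\widetilde w_1,\widehat w_1)$ and $(\widetilde w_2,\widehat w_2)$.
In case (i), these pairs are $(w_1,0)$ and $(w_2,0)$.
For an integer $m$, let $\widetilde P$ be the homogeneous Taylor polynomial of degree $m-2$ of
$\widetilde w_1-\widetilde w_2$, and $\widehat P$ that of degree $m-n$ of
$\widehat w_1-\widehat w_2$, a polynomial of negative degree being zero.
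Take the least $m$ for which they are not both zero. The function
$$\psi(x)=|x|^{2-n}|y|^2\widetilde P(y)+|x|^{2-n}|y|^n\widehat P(y)$$
is homogeneous in $x$ of degree $-\mu$, where $\mu=m+n-2$. For $i,j=1,2$, we have, as $x\to\infty$,
$$\nabla^j\varphi_i=O(|x|^{-j}),\qquad
\nabla^j(\varphi_1-\varphi_2)=\nabla^j\psi+O(|x|^{-\mu-j-1})=O(|x|^{-\mu-j}).$$
Each monomial of $N(\nabla\varphi,\nabla^2\varphi)$ contains at least three derivatives in total.
Hence, subtracting the equations for $\varphi_1$ and $\varphi_2$, we get
$\Delta\psi=O(|x|^{-\mu-3})$. Being homogeneous of degree $-\mu-2$, $\Delta\psi$ vanishes
in $\R^n\setminus\{0\}$.

If $\widehat P\ne0$, then $n$ is odd, and the two summands of $\psi$ have opposite parities under
$x\mapsto-x$. So, in all cases, each summand is harmonic. We write a nonzero summand as
$s^{n-2}\cdot s^qP(y)$, where $q\ge2$ and $P$ is a homogeneous polynomial not divisible by $|y|^2$.
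Then, \eqref{eq-Laplace} with $V=s^qP(y)$ yields
$$q(2\deg P+q+n-2)P+|y|^2\Delta_yP=0.$$
Thus, $|y|^2$ divides $P$, a contradiction.

{\it Step 2. Reduction to a fixed point problem.}
Write $N_k(g,H)=|y|^4Q_k(y,JV)$, with $Q_k\in\mathscr R$, and consider the polynomials
$$G(y,s,JV)=\sum_{k\ge2}s^{(k-1)(n-2)}Q_k(y,JV),\qquad F(y,s,JV)=G(y,s,JV)-\Delta_yV.$$
For $\varphi=s^{n-2}V$, Lemma \ref{lemma-Kelvin} gives
$$N(\nabla\varphi,\nabla^2\varphi)=\sum_{k\ge2}s^{k(n-2)+4}Q_k(y,JV)=s^{n+2}G(y,s,JV).$$
In view of \eqref{eq-Laplace}, $\varphi$ solves \eqref{eq-general} provided that
\begin{equation}\label{eq-lifted}
s\partial_sEV=s^2F(y,s,JV)
\end{equation}
for all small $(y,s)$ with $s>0$. We solve \eqref{eq-lifted} with $y$ and $s$ independent, in the form
$$V=V_0+Tf,\qquad V_0=h(y)-\kappa\log s.$$
Since $\kappa(n-2)=0$, we have $EV_0=Eh-\kappa$ and $DV_0=Dh$. Therefore, all entries of $JV_0$
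are analytic functions of $y$ alone, and in particular $s\partial_sEV_0=0$.
By \eqref{eq-inverse}, the equation \eqref{eq-lifted} becomes
\begin{equation}\label{eq-fixed-point}
f=\Phi(f),\qquad\text{where }\Phi(f)=F(y,s,JV_0+JTf).
\end{equation}

{\it Step 3. The contraction.}
Fix $\rho\in(0,1]$ so small that the Taylor series of the entries of $JV_0$ converge absolutely at
$y=(\rho,\cdots,\rho)$. Then, $\|JV_0\|$ is finite and does not depend on $\epsilon$.
Recall that $F$ is a polynomial, and note that $\|1\|,\|y_i\|,\|s\|\le1$.
By Lemma \ref{lemma-algebra}, there is a constant $K>0$, independent of $\epsilon$, such that
\begin{equation}\label{eq-Lipschitz}
\|F(y,s,Z)\|\le K,\qquad\|F(y,s,Z)-F(y,s,Z')\|\le K\|Z-Z'\|,
\end{equation}
for all lists $Z,Z'$ of elements of $\mathscr A$ with norms at most $\|JV_0\|+1$.
Choose $\epsilon\in(0,1]$ with
$$(n\epsilon/\rho)^2K\le\frac12.$$
By Lemma \ref{lemma-T} and \eqref{eq-Lipschitz}, $\Phi$ maps the ball $\{\|f\|\le K\}$ of
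$\mathscr A$ into itself, with Lipschitz constant at most $1/2$.
Hence, the iterates $\Phi^j(0)$ converge in $\mathscr A$, and thus coefficientwise,
to a solution $f$ of \eqref{eq-fixed-point}. By Lemmas \ref{lemma-algebra} and \ref{lemma-T},
the series $f$ and $Tf$ converge near the origin. So \eqref{eq-lifted} holds pointwise, and
$$\varphi(x)=\kappa\log|x|+|x|^{2-n}\big(h(y)+(Tf)(y,|y|)\big)$$
is a solution of \eqref{eq-general}.

{\it Step 4. The form of the solution.}
In case (i), $F$ contains only even powers of $s$. The operators $J$ and $T$ preserve evenness in $s$.
So all iterates $\Phi^j(0)$ are even in $s$, and so is $f$. Thus, $Tf=s^2\omega(y,s^2)$
for a convergent power series $\omega$, and we take $w(y)=\omega(y,|y|^2)$.

In case (ii), we use $\Delta_yh=0$ to write
$$\Phi(f)=G(y,s,JV_0+JTf)-\Delta_yTf.$$
The polynomial $G$ is divisible by $s^{n-2}$. By induction, so are all iterates $\Phi^j(0)$,
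and hence so is $f$. Therefore, $Tf$ is divisible by $s^n$. Since $n\ge3$ is odd, separating the even
and the odd powers of $s$ gives
$$Tf=s^2\widetilde\omega(y,s^2)+s^n\widehat\omega(y,s^2),$$
for convergent power series $\widetilde\omega$ and $\widehat\omega$. We take
$\widetilde w(y)=\widetilde\omega(y,|y|^2)$ and $\widehat w(y)=\widehat\omega(y,|y|^2)$.
\end{proof}

\begin{remark}
The contraction also gives Lipschitz dependence on $h$; compare \cite[Section 10]{HanHung}.
By the interior estimates for harmonic functions in $B_1$, we can take $\rho=\rho(n)$ such that
$\|Jh\|\le C(n)\|h\|_{L^2(B_1)}$. For fixed $N$ and $\kappa$, the same $K$ and $\epsilon$ then serve
for all $h$ in a bounded subset of $L^2(B_1)$. For two such functions $h_1$ and $h_2$,
\eqref{eq-Lipschitz} shows that the fixed points satisfy
$\|f_1-f_2\|\le K\|J(h_1-h_2)\|+\frac12\|f_1-f_2\|$. Hence,
$$\|Tf_1-Tf_2\|\le2KC(n)\|h_1-h_2\|_{L^2(B_1)}.$$
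\end{remark}

\section{The Minimal Surface Equation}\label{sec-MSE}

In this section, we prove Theorem \ref{thrm-MSE}. After a multiplication by $1+|\nabla u|^2$,
the equation \eqref{eq-MSE} takes the form \eqref{eq-general}, with the cubic polynomial
\begin{equation}\label{eq-N-MSE}
N(g,H)=N_3(g,H)=g^THg-|g|^2\Tr H.
\end{equation}

\begin{lemma}\label{lemma-MSE}
The polynomial \eqref{eq-N-MSE} is admissible.
\end{lemma}

\begin{proof}
Modulo $|y|^2$, we have $g\equiv-Wy$. Together with \eqref{eq-divisible}, this shows that each of
$$|g|^2,\quad\langle y,g\rangle,\quad g^TMg,\quad\Tr H$$
is divisible by $|y|^2$. Hence, $|y|^4$ divides both $|g|^2\Tr H$ and
$g^THg=|y|^2g^TMg+\lambda\langle y,g\rangle^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm-MSE}]
Since $N=N_3$, Theorem \ref{thrm-general}(i) applies in every dimension.
We use it with $\varphi=u$ and $\kappa=a$ if $n=2$, and with $\varphi=u-a$ and $\kappa=0$ if $n\ge3$.
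For $R$ small, the resulting $w$ is analytic in $B_R$ and $u$ solves \eqref{eq-MSE} for $|x|>1/R$.
An analytic function in $B_R$ is determined by its germ at $0$, so $w$ is unique.
\end{proof}

\section{The Monge-Amp\`{e}re Equation}\label{sec-MA}

In this section, we prove Theorem \ref{thrm-MA}. Let $\sigma_k(H)$ be the sum of the principal
$k\times k$ minors of $H$, so that $\det(I+H)=1+\Tr H+\sum_{k=2}^n\sigma_k(H)$.
The equation $\det(I+\nabla^2\varphi)=1$ then takes the form \eqref{eq-general}, with
\begin{equation}\label{eq-N-MA}
N(g,H)=-\sum_{k=2}^n\sigma_k(H).
\end{equation}

\begin{lemma}\label{lemma-MA}
The polynomial \eqref{eq-N-MA} is admissible.
\end{lemma}

\begin{proof}
Expand a $k\times k$ minor of $H=|y|^2M+\lambda yy^T$ by linearity in each column.
The terms with two or more columns from $\lambda yy^T$ vanish. So the minor is divisible by
$|y|^{2(k-1)}$, which settles the case $k\ge3$. For $k=2$, we have
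$$2\sigma_2(H)=(\Tr H)^2-\Tr(H^2)
=(\Tr H)^2-|y|^4\Tr(M^2)-2\lambda|y|^2\,y^TMy-\lambda^2|y|^4.$$
By \eqref{eq-divisible}, each term on the right is divisible by $|y|^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm-MA}]
Write
$$u(x)=\frac12x^TAx+\langle b,x\rangle+c+\varphi(z),\qquad z=\sqrt Ax,$$
where the constant $c$ is omitted if $n=2$. Then,
$\nabla^2u(x)=\sqrt A\big(I+\nabla^2\varphi(z)\big)\sqrt A$. Since $\det A=1$, $u$ solves
\eqref{eq-MA} for $|x|$ large if and only if $\det(I+\nabla^2\varphi)=1$ for $|z|$ large.
We apply Theorem \ref{thrm-general} to \eqref{eq-N-MA}, in the variable $z$.
Its part (i) gives Theorem \ref{thrm-MA}(i), with $\kappa=d$, and Theorem \ref{thrm-MA}(ii),
with $\kappa=0$. Its part (ii) gives Theorem \ref{thrm-MA}(iii).
In each case, we take $r$ so small that the germs are represented by analytic functions in $B_r$;
these are again determined by their germs.
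\end{proof}

\end{document}
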